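\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\TEZ}{TEZ}

\title{Higher Leray--Serre spectral sequences and effective homology:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tower of $m$ simplicial fibrations has a higher Leray--Serre spectral
sequence, indexed by the downsets of $\Z^m$. Guidolin and Romero showed that,
from the $2$-page on, it can be computed on the small chain complex supplied by
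effective homology, and that its $2$-page is the iterated homology of the base
and the fibers. We give a short proof of both theorems, for every $m$. We order
the generators lexicographically by their degrees in the fibers. In this order
the reductions leading to the small complex are triangular and the twists of the
tensor products are strictly triangular, and the formulas of homological
perturbation theory preserve both properties.
\end{abstract}

\section{Introduction}

A spectral sequence approximates the homology of a chain complex by means of a
filtration indexed by the integers. Matschke's \emph{spectral systems}
\cite{Mat} do the same for filtrations indexed by any poset. One of his examples
is a tower of $m$ fibrations, whose successive Leray--Serre spectral sequences
combine into a single \emph{higher} Leray--Serre spectral sequence.

The chain complex of such a tower is often of infinite type. The method of
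effective homology \cite{RS} joins it, by a sequence of reductions, to a complex
of finite type. Guidolin and Romero \cite{GR} constructed the higher
Leray--Serre spectral sequence simplicially and proved two main results. First,
the small complex has the same higher spectral sequence from the $2$-page on
\cite[Theorems 5.10 and 6.7]{GR}. Second, the $2$-page is given by an iterated
form of Serre's formula, and the spectral sequence converges to the homology of
the total space \cite[Theorem 7.1]{GR}. Their proof visits the complexes and
reductions one at a time and determines the region of $\Z^m$ that each map can
reach. For $m=2$ this takes five propositions on filtrations and four on
reductions; for larger $m$ the corresponding estimates are stated and the proofs
are sketched. The construction was later taken up for multicomplexes in
\cite{MGRR}.

In this work we replace those estimates by a single closure property. A
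generator has degrees $x_0,\dots,x_{m-1}$ in the fibers and $x_m$ in the base.
The filtration of \cite{GR} is expressed through $(x_1,\dots,x_m)$. We use
instead the \emph{weight} $(x_0,\dots,x_{m-1})$, ordered lexicographically. What
is needed of a reduction $(f,g,h)$ is then the same for all three maps: they must
not lower the weight. What is needed of a perturbation is that it raise the
weight. Sums and composites of such maps are again of this kind, so the
perturbation lemmas pass these properties on, and the first theorem
(Theorem~\ref{thm:main}) follows by induction on $m$. The same weight gives the
second theorem (Theorem~\ref{thm:page}) directly from the definition of the
$2$-page, without the earlier pages or Matschke's isomorphisms between them. The
only results we quote are the standard constructions of
Section~\ref{sec:reductions}.

Several of the ideas have earlier sources. Reindexing a filtration by the total
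degree is the \emph{shift} that accompanies Deligne's d\'ecalage \cite{Del}; for
its effect on homotopies of $\Z$-filtered complexes see
\cite[Lemma 2.20]{CG}. Proposition~\ref{prop:compare} is the homotopy argument
of Cartan and Eilenberg \cite[Ch.~XV, \S3]{CE}, which was carried over to
spectral systems in \cite{GR18}. The estimate of Lemma~\ref{lem:twist} goes back
to Shih \cite{Shih}; versions of it are in \cite[Lemma 3.4]{LS},
\cite[\S8.3]{RS} and \cite{Fil}. The insensitivity of the $2$-page to
perturbations of high order is used in \cite[Proposition 7.3]{GR}. We prove each
of these facts in the form we need. Iterating the perturbation lemma along a
tower is due to Lambe and Stasheff \cite{LS}, and the case of one fibration is
treated in \cite{Shih,RRS}. Our contribution is the choice of the weight for
towers and the two inductions that it makes possible.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation.
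Section~\ref{sec:higher} translates the indices of a higher spectral sequence
into weights. Section~\ref{sec:simplicial} defines the filtration of a tower and
shows that the twisted Eilenberg--Zilber reduction is triangular. The two
theorems are proved in Sections~\ref{sec:effective} and~\ref{sec:page}, and
Section~\ref{sec:conclusions} has some closing comments.

\section{Preliminaries}
\label{sec:prelim}

Chain complexes consist of abelian groups and vanish in negative degrees. Tensor
products follow the Koszul sign rule. For subgroups $U,V$ of an abelian group,
$U/V$ means $U/(U\cap V)$. The sum of the entries of a vector $x$ is denoted by
$|x|$.

\subsection{Spectral systems}

Let $K$ be a chain complex with an increasing family of graded subgroups $F_p$,
indexed by a poset. For $z\le s\le p\le b$ put
\begin{equation}\label{eq:S}
S_n[z,s,p,b]=\frac{F_pK_n\cap d^{-1}(F_zK_{n-1})}{F_sK_n+d(F_bK_{n+1})}.
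\end{equation}
When the $F_p$ are subcomplexes, these \emph{terms} form the \emph{spectral
system} of $K$ \cite{Mat}. Its structure maps are the differentials, induced by
$d$, and the maps induced by the identity of $K$ when the indices are enlarged.
A chain map that preserves every $F_p$ induces maps of terms, and these commute
with the structure maps.

\subsection{Simplicial sets and fibrations}

We write $C(Y)$ for the normalized chain complex of a simplicial set $Y$, and
$y|_{[i,j]}$ for the face of a simplex $y$ spanned by its vertices $i,\dots,j$.
An $n$-simplex is uniquely of the form $y=\pi^*\bar y$, where
$\pi\colon[n]\to[k]$ is a monotone surjection and $\bar y$ is non-degenerate.
The number $k$ is the \emph{degeneracy degree} $\deg y$. It is never raised by
faces, degeneracies or simplicial maps.

A \emph{twisting operator} from $Y$ to a simplicial group $G$ consists of maps
$\tau\colon Y_n\to G_{n-1}$, $n\ge1$, such that, for $y\in Y_n$ and whenever both
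sides are defined,
\begin{equation}\label{eq:tau}
\begin{aligned}
\partial_i\tau(y)&=\tau(\partial_iy)\quad(i<n-1),&\qquad
\partial_{n-1}\tau(y)&=\tau(\partial_ny)^{-1}\tau(\partial_{n-1}y),\\
s_i\tau(y)&=\tau(s_iy)\quad(i\le n-1),&
\tau(s_ny)&=1.
\end{aligned}
\end{equation}
The \emph{twisted product} $G\times_\tau Y$ differs from $G\times Y$ only in its
last face, which is $\partial_n(a,y)=(\tau(y)\cdot\partial_na,\partial_ny)$. So
$C(G\times_\tau Y)$ is obtained from $C(G\times Y)$ by adding to the differential
the map
\begin{equation}\label{eq:deltatau}
\delta_\tau(a,y)=(-1)^n\big[(\tau(y)\cdot\partial_na,\partial_ny)
-(\partial_na,\partial_ny)\big].
\end{equation}

\subsection{Effective homology and homological perturbation}
\label{sec:reductions}

A \emph{reduction} $(f,g,h)\colon K\Rightarrow L$ consists of chain maps
$f\colon K\to L$ and $g\colon L\to K$ and a map $h\colon K\to K$ of degree $1$
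with
\[
fg=1,\qquad 1-gf=dh+hd,\qquad fh=0,\qquad hg=0,\qquad hh=0.
\]
A simplicial set $Y$ has \emph{effective homology} if it comes with reductions
$C(Y)\Leftarrow\hat CY\Rightarrow DY$, where $DY$ is \emph{effective}: free of
finite type, with computable bases. A \emph{perturbation} of $K$ is a map
$\delta$ of degree $-1$ with $(d+\delta)^2=0$. We use the following standard
constructions, all of which can be found in \cite{RS}.

\medskip\noindent
\emph{Tensor product.} Reductions $(f,g,h)\colon A\Rightarrow A'$ and
$(f',g',h')\colon L\Rightarrow L'$ give a reduction
\begin{equation}\label{eq:tensor}
(f\otimes f',\ g\otimes g',\ h\otimes1+gf\otimes h')\colon
A\otimes L\Rightarrow A'\otimes L'.
\end{equation}

\noindent
\emph{Trivial Perturbation Lemma.} If $(f,g,h)\colon K\Rightarrow L$ is a
reduction and $\delta$ is a perturbation of $L$, then $g\delta f$ is a
perturbation of $K$, and $(f,g,h)$ is also a reduction between the perturbed
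complexes.

\medskip\noindent
\emph{Basic Perturbation Lemma} \cite{Shih,Bro}. Let
$(f,g,h)\colon K\Rightarrow L$ be a reduction and $\delta$ a perturbation of $K$.
Suppose that each element of $K$ is killed by a power of $h\delta$, and put
$\Sigma=\sum_{i\ge0}(-h\delta)^i$. Then there is a reduction
\begin{equation}\label{eq:bpl}
(f-f\delta\Sigma h,\ \Sigma g,\ \Sigma h)\colon
(K,d+\delta)\Rightarrow(L,d+f\delta\Sigma g).
\end{equation}

\noindent
\emph{Eilenberg--Zilber reduction} \cite[\S2]{EM}. There is a reduction
$(f,g,h)\colon C(G\times Y)\Rightarrow C(G)\otimes C(Y)$, natural in the
simplicial sets $G$ and $Y$, whose first map is given on $n$-simplices by
\begin{equation}\label{eq:aw}
f(a,y)=\sum_{j=0}^n a|_{[0,j]}\otimes y|_{[j,n]}.
\end{equation}

\section{Higher spectral sequences and weights}
\label{sec:higher}

We first recall the indices used in \cite{GR}. Let $m\ge1$ and
$e_m=(0,\dots,0,1)\in\Z^m$. For $X=(x_1,\dots,x_m)\in\Z^m$ put
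\[
\varphi(X)=(x_1+\dots+x_m,\ x_2+\dots+x_m,\ \dots,\ x_m),
\]
and write $X\preceq P$ if $\varphi(X)\le\varphi(P)$ lexicographically. This is a
total order, invariant under translation. We call its initial segments simply
\emph{segments}. Examples are $T_P=\{X\mid X\preceq P\}$ and
$T_P^\circ=\{X\mid X\prec P\}$. Since $e_m\succ0$, every segment $p$ satisfies
$p\subseteq p+e_m$.

In \cite{GR} an arbitrary downset of $\Z^m$ is given the same subcomplex as the
largest segment it contains. Passing to that segment preserves inclusions and
commutes with translations, so it suffices to use segments as indices. For
$Q\succeq e_m$ put
\[
S_n^Q(P)=S_n[T^\circ_{P-Q},\,T^\circ_P,\,T_P,\,T_{P+Q}].
\]
The \emph{$2$-page} consists of the terms $S_n^*(P;m)=S_n^{e_m}(P)$. The terms
\emph{from the $2$-page on} are all the $S_n[z,s,p,b]$ with
\begin{equation}\label{eq:range}
z+e_m\subseteq s\qquad\text{and}\qquad p+e_m\subseteq b.
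\end{equation}
On the $2$-page both inclusions are equalities, and the later terms are those
with wider gaps \cite[Remarks 5.11 and 5.12]{GR}. They include every $S_n^Q(P)$
and the limit $S_n[\emptyset,\emptyset,\Z^m,\Z^m]$.

\begin{definition}\label{def:weight}
For $m\ge0$, an \emph{$m$-weighted complex} is a chain complex $K$ with direct
sum decompositions
\[
K_n=\bigoplus_{x\in\N^{m+1},\ |x|=n}K_x .
\]
No compatibility with $d$ is assumed. For a \emph{multidegree}
$x=(x_0,\dots,x_m)$ we write
\[
X=(x_1,\dots,x_m),\qquad w(x)=(x_0,\dots,x_{m-1}),
\]
and we call $w(x)$ the \emph{weight}. Weights are compared lexicographically.
We set
\[
F_pK=\bigoplus_{X\in p}K_x,\qquad
K^{\ge w}=\bigoplus_{w(x)\ge w}K_x,\qquad
K^{>w}=\bigoplus_{w(x)>w}K_x .
\]
A graded map $u\colon K\to L$ between $m$-weighted complexes is
\emph{triangular} if $u(K_x)\subseteq L^{\ge w(x)}$ for all $x$, and
\emph{strictly triangular} if $u(K_x)\subseteq L^{>w(x)}$ for all $x$. A
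reduction is \emph{triangular} if its three maps are.
\end{definition}

If $A$ is any chain complex and $L$ is $(m-1)$-weighted, then $A\otimes L$ is
$m$-weighted by
\begin{equation}\label{eq:tensorweight}
(A\otimes L)_{(x_0,\dots,x_m)}=A_{x_0}\otimes L_{(x_1,\dots,x_m)}.
\end{equation}
Thus the weight of $a\otimes y$ is the degree of $a$ followed by the weight
of $y$. The following lemma converts the indices of \cite{GR} into weights.

\begin{lemma}\label{lem:dictionary}
Let $m\ge1$.
\begin{enumerate}[(i)]
\item A map $u$ of degree $r$ between $m$-weighted complexes is triangular if and
only if $u(F_p)\subseteq F_{p+re_m}$ for every segment $p$.
\item Let $P=(p_1,\dots,p_m)$, $p_0=n-|P|$ and $w=(p_0,\dots,p_{m-1})$. The term
$S_n^*(P;m)$ of an $m$-weighted complex $K$ is the part of degree $n$ of
\begin{equation}\label{eq:E}
\cE^w(K)=\frac{K^{\ge w}\cap d^{-1}(K^{>w})}{K^{>w}+d(K^{\ge w})}.
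\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'\in\Z^{m+1}$ with $|x'|=|x|+r$. For $1\le j\le m$, the $j$-th entry of
$\varphi(X+re_m)-\varphi(X')$ is $\sum_{i<j}(x'_i-x_i)$. The first non-zero entry
of this vector is therefore the first non-zero entry of $w(x')-w(x)$. Hence
\[
X'\preceq X+re_m\iff w(x')\ge w(x),
\]
and likewise for strict inequalities. This is (i). For (ii), take
$x=(p_0,\dots,p_m)$ and $r=-1,0,1$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $(f,g,h)$ be a triangular reduction of $m$-weighted complexes, $m\ge1$. Then
$f$ and $g$ induce mutually inverse isomorphisms on all terms from the $2$-page
on.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dictionary}(i), $f$ and $g$ preserve every $F_p$, and
$h(F_p)\subseteq F_{p+e_m}$. So $f$ and $g$ induce maps on the groups
\eqref{eq:S}, and $fg=1$. If $c\in F_p$ and $dc\in F_z$, then \eqref{eq:range}
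gives $c-gfc=hdc+dhc\in F_s+d(F_b)$. So $gf$ also induces the identity.
\end{proof}

\section{Higher Leray--Serre spectral sequences of simplicial towers}
\label{sec:simplicial}

A \emph{tower of $m$ fibrations} consists of a simplicial set $E_m=B$ and twisted
products
\[
E_i=G_i\times_{\tau_i}E_{i+1}\qquad(0\le i<m).
\]
From now on we assume that
\begin{equation}\label{eq:H}
\tau_i(y)=1\quad\text{for every $i$ and every $1$-simplex $y$ of $E_{i+1}$.}
\tag{H}
\end{equation}
The hypothesis of \cite{GR} is that $G_1,\dots,G_{m-1},B$ are $1$-reduced. It
implies \eqref{eq:H}, because then the only $1$-simplex of $E_{i+1}$ is
degenerate.

\begin{definition}\label{def:tower}
Let $\sigma$ be a non-degenerate simplex of $E_0$. Let $q_i$ be the degeneracy
degree of its image in $E_i$, and put $q_{m+1}=0$. We make $C(E_0)$ an
$m$-weighted complex by giving $\sigma$ the multidegree with entries
$x_i=q_i-q_{i+1}$. The \emph{higher Leray--Serre spectral sequence} of the tower
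is the spectral system of the filtration $F_pC(E_0)$.
\end{definition}

Note that $\varphi(X)=(q_1,\dots,q_m)$. The same definition makes $C(E_1)$ an
$(m-1)$-weighted complex, and so $C(G_0)\otimes C(E_1)$ is $m$-weighted by
\eqref{eq:tensorweight}. These are the gradings of \cite[Definition 6.2]{GR}.

The next lemma is the only computation with simplices that we need.

\begin{lemma}\label{lem:twist}
Let $\tau$ be a twisting operator from $Y$ to $G$ which equals $1$ on
$1$-simplices, and let $f$ be the map \eqref{eq:aw}. Let $(a,y)$ be an
$n$-simplex of $G\times Y$ with $\deg y=k$. Then $\delta_\tau(a,y)$ involves only
simplices $(a',y')$ with $\deg y'\le k-1$, and
$f\delta_\tau(a,y)\in C(G)\otimes C_{\le k-2}(Y)$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Write $y=\pi^*\bar y$ with $\pi\colon[n]\to[k]$. If
$\pi(n-1)=k$, then $y$ is in the image of $s_{n-1}$, so $\tau(y)=1$ and
$\delta_\tau(a,y)=0$. Otherwise $\pi$ maps $[n-1]$ onto $[k-1]$. Then
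$\deg\partial_ny\le k-1$, which proves the first claim.

It remains to show that the component of $f\delta_\tau(a,y)$ in
$C(G)\otimes C_{k-1}(Y)$ vanishes. With $j=n-k$, this component is
\[
\pm\big(\tau(y)|_{[0,j]}\cdot a|_{[0,j]}-a|_{[0,j]}\big)\otimes y|_{[j,n-1]}.
\]
If $\pi(j)>0$, then $\pi$ is not injective on $[j,n-1]$, and the second factor is
degenerate. If $\pi(j)=0$, then $y=s_0^jy'$ for a $k$-simplex $y'$, with $k\ge1$.
So $\tau(y)=s_0^j\tau(y')$, and $\tau(y)|_{[0,j]}$ is an iterated degeneracy of a
vertex of $\tau(y')$. By the face identities in \eqref{eq:tau}, that vertex is a
product of values of $\tau$ on $1$-simplices and their inverses. It is therefore
$1$, and the first factor vanishes.
\end{proof}

\begin{proposition}\label{prop:tez}
Let $m\ge1$. The groups $F_pC(E_0)$ are subcomplexes. The Basic Perturbation
Lemma applies to the Eilenberg--Zilber reduction and $\delta_{\tau_0}$, and gives
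a triangular reduction
\[
\TEZ\colon C(E_0)\Rightarrow\big(C(G_0)\otimes C(E_1),\,d+t\big)
\]
in which the perturbation $t$ is strictly triangular.
\end{proposition}

\begin{proof}
Drop the subscript of $G_0$ and $\tau_0$, and put $Y=E_1$. For a segment $p$, let
$Y_p$ consist of the simplices of $Y$ whose images in $E_1,\dots,E_m$ have
degeneracy degrees $(q_1,\dots,q_m)\in\varphi(p)$. Faces and degeneracies raise
no $q_i$, so $Y_p$ is a simplicial subset. Moreover
\[
F_pC(E_0)=C(G\times_\tau Y_p),\qquad
F_p\big(C(G)\otimes C(Y)\big)=C(G)\otimes C(Y_p).
\]
This proves the first claim. It also shows that $F_p$ is preserved by
$\delta_\tau$ and, by naturality, by the Eilenberg--Zilber maps $f,g,h$.

Let $W_k$ denote $F_p$ for the segment $p=\{X\mid|X|\le k\}$.
Lemma~\ref{lem:twist} says that $\delta_\tau(W_k)\subseteq W_{k-1}$ and
$f\delta_\tau(W_k)\subseteq W_{k-2}$. Since $W_{-1}=0$, the first inclusion shows
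that the Basic Perturbation Lemma applies. The three maps \eqref{eq:bpl} preserve
every $F_p$ and have degree $0$ or $1$, so they are triangular by
Lemma~\ref{lem:dictionary}(i). By the second inclusion, $t=f\delta_\tau\Sigma g$
lowers the degree in $C(Y)$ by at least $2$. As $t$ has degree $-1$, it raises
the degree in $C(G)$, which is the first entry of the weight.
\end{proof}

\section{Effective homology and the higher spectral sequence}
\label{sec:effective}

The following closure property takes the place of the estimates of \cite{GR}.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}[(i)]
\item The tensor product of an arbitrary reduction $A\Rightarrow A'$ with a
triangular reduction $L\Rightarrow L'$ is triangular.
\item Given a triangular reduction and a strictly triangular perturbation of its
source or of its target, the Basic or the Trivial Perturbation Lemma,
respectively, applies. The resulting reduction is triangular, and the induced
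perturbation is strictly triangular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{eq:tensor}, the map $h\otimes1$ raises the first entry of the
weight. The maps $f\otimes f'$, $g\otimes g'$ and $gf\otimes h'$ keep that entry
and are triangular on the remaining ones.

(ii) Sums and composites of triangular maps are triangular, and a composite with
a strictly triangular factor is strictly triangular. For a perturbation $\delta$
of the source, $h\delta$ is thus strictly triangular of degree $0$. Only finitely
many weights occur in each degree, so $h\delta$ is nilpotent in each degree. In
both lemmas the new maps are sums of composites of $f,g,h,\delta$, and every
summand of the induced perturbation contains $\delta$.
\end{proof}

Suppose now that $G_0,\dots,G_{m-1},B$ have effective homology. The effective
homology of $E_0$ used in \cite[\S\S5--6]{GR} is given by a diagram
\begin{equation}\label{eq:diagram}
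C(E_0)=C^{(0)}\Rightarrow C^{(1)}\Rightarrow\dots\Rightarrow C^{(m)}
\Leftarrow\hat C\Rightarrow D,
\end{equation}
which is built by recursion on $m$. For $m=0$ it is
$C(B)\Leftarrow\hat CB\Rightarrow DB$. For $m\ge1$ one starts from the diagram of
the shorter tower with total space $E_1$ and proceeds in three steps.
\begin{enumerate}
\item Tensor it on the left, arrow by arrow, with
$C(G_0)=\dots=C(G_0)\Leftarrow\hat CG_0\Rightarrow DG_0$, where each equality
stands for the reduction $(1,1,0)$.
\item Perturb the first complex, $C(G_0)\otimes C(E_1)$, by $t$. Carry this
perturbation from left to right, using the Basic Perturbation Lemma at each
$\Rightarrow$ and the Trivial one at $\Leftarrow$.
\item Attach the reduction $\TEZ$ at the left end.
\end{enumerate}
All the complexes are $m$-weighted by Definition~\ref{def:tower} and
\eqref{eq:tensorweight}. The last one is the effective complex
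\[
D=DG_0\otimes_{t_0}\big(DG_1\otimes_{t_1}\dots
\otimes_{t_{m-2}}(DG_{m-1}\otimes_{t_{m-1}}DB)\big),
\]
where the subscripts record the perturbations. The multidegree of a pure tensor
in $D$ is the list of the degrees of its factors.

\begin{theorem}\label{thm:main}
Consider a tower of $m\ge1$ fibrations satisfying \eqref{eq:H}, for instance one
with $G_1,\dots,G_{m-1},B$ $1$-reduced, whose fibers and base have effective
homology. Then the diagram \eqref{eq:diagram} is well defined, and in each of its
complexes the $F_p$ are subcomplexes. The chain maps $C(E_0)\to D$ and
$D\to C(E_0)$ obtained by composing the maps $f$ and $g$ along the diagram induce
mutually inverse isomorphisms
\[
S_n[z,s,p,b]\big(C(E_0)\big)\cong S_n[z,s,p,b](D)
\]
for all terms from the $2$-page on. These isomorphisms commute with the
differentials and the other structure maps.
\end{theorem}

\begin{proof}
We show by induction on $m$ that \eqref{eq:diagram} is well defined and consists
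of triangular reductions. For $m=0$ there is only one weight, so every map is
triangular. Let $m\ge1$. The reductions of step~1 are triangular by
Lemma~\ref{lem:closure}(i). The perturbation $t$ is strictly triangular by
Proposition~\ref{prop:tez}. By Lemma~\ref{lem:closure}(ii), step~2 can therefore
be carried out, and it yields triangular reductions and strictly triangular
perturbations. The reduction of step~3 is triangular by
Proposition~\ref{prop:tez}. This completes the induction.

In $C(E_0)$ the $F_p$ are subcomplexes by Proposition~\ref{prop:tez}. Every other
complex of the diagram has the form $A\otimes L$, with differential
$d_A\otimes1+1\otimes d_L+\delta$ and $\delta$ triangular. The first summand
keeps $X$, the second lowers the first entry $|X|$ of $\varphi(X)$, and the third
maps $F_p$ into $F_{p-e_m}\subseteq F_p$. So all three preserve $F_p$.

Now apply Proposition~\ref{prop:compare} to each reduction. The isomorphisms are
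induced by filtered chain maps, so they commute with the structure maps.
\end{proof}

\section{The $2$-page and convergence}
\label{sec:page}

In this section effective homology is not assumed. We prove the second theorem
of \cite{GR}, which is the simplicial form of \cite[Theorem 5.1]{Mat}.

\begin{theorem}\label{thm:page}
For a tower of $m\ge1$ fibrations satisfying \eqref{eq:H}, the $2$-page is
\[
S_n^*(P;m)\cong
H_{p_m}\big(B;H_{p_{m-1}}(G_{m-1};\dots H_{p_1}(G_1;H_{p_0}(G_0))\dots)\big),
\]
where $P=(p_1,\dots,p_m)$ and $p_0=n-|P|$. The higher spectral sequence converges
to $H_*(E_0)$: the images $J_p$ of the maps $H_n(F_p)\to H_n(E_0)$ form a finite
filtration running from $0$ to $H_n(E_0)$, and
$S_n^Q(P)\cong J_{T_P}/J_{T_P^\circ}$ whenever $|Q|\ge n+2$.
\end{theorem}

We remove the fibers one at a time, using the following lemma. For an abelian
group $M$ and a weighted complex $L$, we weight $M\otimes L$ by
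$(M\otimes L)_x=M\otimes L_x$, with no new entry. Formula \eqref{eq:E} also makes
sense for $m=0$, where $K^{\ge w}=K$ and $K^{>w}=0$, and it then gives the
homology of $K$.

\begin{lemma}\label{lem:peel}
Let $A$ be a chain complex and $L$ an $(m-1)$-weighted complex in which every
$L_x$ is free. For $w=(j,v)\in\Z\times\Z^{m-1}$,
\[
\cE_n^w(A\otimes L)\cong\cE_{n-j}^v\big(H_j(A)\otimes L\big).
\]
\end{lemma}

\begin{proof}
Put $K=A\otimes L$ and $H=H_j(A)$. Write $d=d'+d''$ with $d'=d_A\otimes1$, and
let $c_i$ be the component of $c\in K$ in $A_i\otimes L$. Then $c\in K^{\ge w}$
means that $c_i=0$ for $i<j$ and $c_j\in A_j\otimes L^{\ge v}$, and similarly for
$K^{>w}$. In particular $c_{j+1}$ is unrestricted. For such a $c$, the only
components of $dc$ with index at most $j$ are
\[
(dc)_{j-1}=d'c_j,\qquad (dc)_j=d''c_j+d'c_{j+1}.
\]
Since $L_x$ is free, the $d'$-homology of $A\otimes L_x$ at $A_j\otimes L_x$ is
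$H\otimes L_x$. So a $d'$-cycle $u\in A_j\otimes L$ has a class
$[u]\in H\otimes L$. Every element of $H\otimes L^{\ge v}$ is the class of a
$d'$-cycle in $A_j\otimes L^{\ge v}$, we have $[d''u]=(-1)^jd[u]$, and
\begin{equation}\label{eq:class}
u\in A_j\otimes L^{>v}+d'(A_{j+1}\otimes L)\iff[u]\in H\otimes L^{>v}.
\end{equation}

An element $c\in K^{\ge w}$ lies in the numerator of $\cE^w(K)$ exactly when
$d'c_j=0$ and $d''c_j+d'c_{j+1}\in A_j\otimes L^{>v}$. Given a $d'$-cycle $c_j$,
\eqref{eq:class} shows that a suitable $c_{j+1}$ exists exactly when
$d[c_j]\in H\otimes L^{>v}$. So $c\mapsto[c_j]$ maps the numerator of $\cE^w(K)$
onto that of $\cE^v(H\otimes L)$.

An element $c$ of the numerator lies in the denominator exactly when some
$y\in K^{\ge w}$ satisfies $d'y_j=0$ and
$c_j-d''y_j-d'y_{j+1}\in A_j\otimes L^{>v}$. By \eqref{eq:class}, this happens
exactly when $[c_j]\in H\otimes L^{>v}+d(H\otimes L^{\ge v})$, which is the
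denominator of $\cE^v(H\otimes L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:page}]
By Lemma~\ref{lem:dictionary}(ii) we must compute $\cE^w_n(C(E_0))$ for
$w=(p_0,v)$ and $v=(p_1,\dots,p_{m-1})$. Let $M$ be any abelian group. The
reduction $M\otimes\TEZ$ is triangular, so by Proposition~\ref{prop:compare} it
induces an isomorphism on $\cE^w_n$. A strictly triangular perturbation maps
$K^{\ge w}$ into $K^{>w}$, so it changes neither the numerator nor the
denominator of \eqref{eq:E}. We may therefore drop $t$. Together with
Lemma~\ref{lem:peel} for $A=M\otimes C(G_0)$, this gives
\[
\cE^w_n\big(M\otimes C(E_0)\big)
\cong\cE^w_n\big(M\otimes C(G_0)\otimes C(E_1)\big)
\cong\cE^v_{n-p_0}\big(H_{p_0}(G_0;M)\otimes C(E_1)\big).
\]
Start with $M=\Z$ and repeat this step $m$ times. The result is the homology of
$B$ in degree $p_m$, with the coefficients stated in the theorem.

For convergence, recall that the generators of $C_n(E_0)$ have $X\in\N^m$ and
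$|X|\le n$. There are finitely many such $X$, so the filtration $J_p$ is finite
and runs from $0$ to $H_n(E_0)$. If $P$ is not one of them, then $S_n^Q(P)$ and
$J_{T_P}/J_{T_P^\circ}$ both vanish. If it is, and $|Q|\ge n+2$, then $|P-Q|<0$
and $|P+Q|>n+1$. In \eqref{eq:S} we then have $F_z=0$ and
$F_bC_{n+1}(E_0)=C_{n+1}(E_0)$. So $S_n^Q(P)$ is the group of $n$-cycles of
$F_{T_P}$, modulo boundaries and cycles of $F_{T_P^\circ}$. This is
$J_{T_P}/J_{T_P^\circ}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The simplicial structure of the tower enters the proofs only through
Proposition~\ref{prop:tez}. The remaining steps use only that triangular maps are
closed under the formulas of Section~\ref{sec:reductions}. In particular, the
comparison of Theorem~\ref{thm:main} holds for any other small model reached
from $C(E_0)$ by triangular reductions, whatever the order in which tensor
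products and perturbations are taken. The restriction to terms from the $2$-page
on is needed: a computation in \cite[\S8.2]{GR} shows that the $1$-pages of
$C(E_0)$ and $D$ can differ.

\end{document}
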